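\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tM}{\tilde M}

\begin{document}

\title{Quantum maps and automorphisms by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelditch's Toeplitz version of the Duistermaat--Singer theorem realizes the automorphisms of the Berezin--Toeplitz symbol algebra of a compact K\"ahler manifold as conjugations by quantized symplectic maps, acting on the manifold or on its universal cover. We give a proof which needs neither a calculus of Fourier integral operators nor asymptotics of the Szeg\"o kernel. It rests on the spectral gap for $\dbar$, integration by parts, Taylor's formula and a linear ordinary differential equation. It also shows that a symplectic map has a quantization on the cover which descends to the finite dimensional algebras exactly when it preserves holonomy.
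\end{abstract}

\maketitle

\section{Introduction}

A symplectic map of a compact K\"ahler manifold may be quantized either as an operator on holomorphic sections or as an automorphism of the algebra of Toeplitz symbols. The main theorem of \cite{Z2} says that the two notions agree once one passes to the universal cover. Our purpose is to give an elementary proof of it.

The known proofs of such theorems have an algebraic half and an analytic half. The algebraic half is a short induction due to Duistermaat and Singer \cite{DS} (see \cite{C, GR, MMe} for variants), and we keep it. The analytic half attaches to a symplectic map an invertible operator which satisfies Egorov's theorem to all orders. In \cite{Z1, Z2} it comes from the theory of \cite{BS, BG}. The later treatments on compact manifolds use complex stationary phase \cite{Ch} or the full off-diagonal expansion of the Bergman kernel \cite{I}. We replace all of this by three observations. Here $\Pi$ and $\Pi'$ are the Szeg\"o projectors of two compatible complex structures $J$ and $J'$.

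\begin{itemize}
\item The bundles $T^{1,0}_J$ and $T^{0,1}_{J'}$ are complementary. So integration by parts turns any differential operator placed between $\Pi$ and $\Pi'$ into a multiplier.

\item Taylor's formula in complex Darboux coordinates writes a Toeplitz operator as a differential operator. Together with the first observation, this gives the $*$ product and Egorov's theorem in one stroke.

\item A symplectic map is locally Hamiltonian, and along a Hamiltonian isotopy $\Pi\Pi'\Pi$ solves a linear differential equation with bounded coefficients. This gives invertibility and unitarity.
\end{itemize}

These arguments are insensitive to compactness, so we run them once, on the universal cover. The microlocal normal form, the Beals criterion and the Poincar\'e series that appear in \cite{Z2} are not needed.

The ingredients have precedents. For $J=J'$ the integration by parts is Tuynman's \cite{T}, and it is iterated in \cite{A}. Toeplitz operators are represented by operators commuting with $\Pi$ in \cite{BG}, and by differential operators in \cite{K, CLL}. Deforming a symplectic germ to the identity is a standard semiclassical device \cite{Zw}, and the variation of $\Pi$ with $J$ is studied in \cite{Ch, FU, I}. The weighted estimates follow Combes and Thomas \cite{CT}, as in \cite{KMM}. Our contribution is that these devices alone suffice.

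\subsection{The Toeplitz set-up}

Let $(M,J,\omega)$ be a compact connected K\"ahler manifold. Let $L$ be a Hermitian holomorphic line bundle whose Chern connection $\nabla$ has curvature $-i\omega$, and let $X\subset L^*$ be the unit circle bundle with its connection form. A contact transformation is a diffeomorphism of $X$ preserving this form.

All operators are sequences indexed by the level $N=1/\hbar$. We write $\Pi$ for the orthogonal projection of $L^2(M,L^N)$ onto $\hcal_N=H^0(M,L^N)$. For a classical symbol $f\sim\sum_{j\ge -s}\hbar^jf_j$ of order $s\in\Z$ we put $\Op(f)=\Pi f\Pi$. The space $\tcal^s$ consists of the operators on $\hcal_N$ of the form $\Op(f)+O(N^{-\infty})$, and $\tcal^*=\bigcup\tcal^s$, $\tcal^{-\infty}=\bigcap\tcal^s$. By an \emph{automorphism} of $\tcal^*/\tcal^{-\infty}$ we mean an order-preserving automorphism of complex algebras which fixes $N$.

Let $\tM$ be the universal cover and $\Gamma$ its deck group, acting on sections by translations $T_\gamma$. Objects lifted from $M$ are called \emph{periodic}. We keep the notation $\Pi$, $\Op$ on $\tM$, where $\Pi$ projects onto the $L^2$ holomorphic sections. Sequences on $\tM$ are considered for large $N$ only. When an invertible operator descends to $M$, we take it to be the identity at the finitely many missing levels.

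For an operator $A$ on $\tM$ put
$$\|A\|_a=\sup_w\|e^{w}Ae^{-w}\|,$$
where $w$ runs over the bounded real functions with Lipschitz constant at most $a$. We write $A=O(N^k)$ if $\limsup N^{-k}\|A\|_a<\infty$ for every $a$. If this holds for all $k$, we call $A$ \emph{negligible} and write $A\equiv0$. By truncation the same bounds hold for unbounded Lipschitz $w$. So for large $N$ these operators act on sections of any given exponential growth.

\begin{defn}
$\tcal^*_\Gamma$ consists of the operators $A=\Pi A\Pi$ on $\tM$ which commute with $\Gamma$ and satisfy $A\equiv\Op(f)$ for a periodic classical symbol $f$. Their action on periodic sections is denoted by $\rho$, and $\kcal_\Gamma=\ker\rho$.
\end{defn}

Since $\Pi$ is not properly supported, we have allowed exponentially decaying remainders in place of the properly supported ones of \cite{Z2}.

We also need some non-periodic multipliers. An \emph{exponent} is a sequence of functions $h=h_N$ on $\tM$ such that $dh_N$ is periodic and $h_N\sim\sum_{j\ge0}\hbar^jh_j$ in $C^\infty$ on compact sets. A \emph{symbol} is a product $e^hf$ with $f$ periodic and classical. Derivatives and products of symbols are symbols. Since $\operatorname{Re}h_N$ is uniformly Lipschitz, conjugation by $e^h$ preserves the classes $O(N^k)$. In a formula involving symbols of total exponent $h$, the signs $O(N^k)$ and $\equiv$ are understood after division by $e^h$.

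\subsection{Statement of results}

A symplectic diffeomorphism $\chi$ of $M$ lifts to $\tM$, and then to a contact transformation of the circle bundle over $\tM$ (Proposition \ref{LIFT}). Let $T_\chi$ be the resulting unitary translation of sections, so that $T_\chi^{-1}fT_\chi=f\circ\chi$. The lifted map is bi-Lipschitz, so conjugation by $T_\chi$ also preserves the classes $O(N^k)$.

\begin{defn}\label{FIO}
A Toeplitz Fourier integral operator on $\tM$ associated to $\chi$ is an operator
$$U=\Pi U\Pi=\Pi T_\chi\sigma\Pi+T_\chi R,$$
where $\sigma$ is a symbol with nowhere vanishing leading term and $R\equiv0$. When $\chi$ lifts to $X$, the same formula defines these operators on $M$.
\end{defn}

\begin{thm}\label{MAIN}
Let $\alpha$ be an automorphism of $\tcal^*/\tcal^{-\infty}$. Then there is a symplectic map $\chi$ with $\alpha(f)=f\circ\chi+O(\hbar)$ for $f\in C^\infty(M)$. Moreover:
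\begin{itemize}
\item[(0)] A symplectic map lifts to a contact transformation of $X$ if and only if it preserves the holonomy of every closed curve. It is then quantized by a unitary Toeplitz Fourier integral operator on $M$.

\item[(i)] Every symplectic map of $M$ is the map $\chi$ of some $*$-automorphism.

\item[(ii)] Let $H^1(M,\C)=0$. Then $\alpha$ is conjugation by a Toeplitz Fourier integral operator on $M$ if and only if $\chi$ preserves holonomy. This is automatic if $H_1(M,\Z)=0$. In every case, $\alpha$ is such a conjugation along the levels $N$ divisible by the exponent of the finite group $H_1(M,\Z)$.

\item[(iii)] For any $M$ there is an invertible Toeplitz Fourier integral operator $U$ on $\tM$, associated to $\chi$, with $T_\gamma^{-1}UT_\gamma=M_\gamma U$, where $M_\gamma$ commutes with $\tcal^*_\Gamma$. The map $\tilde\alpha(A)=U^{-1}AU$ is an order-preserving automorphism of $\tcal^*_\Gamma$ which induces $\alpha$.

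\item[(iv)] If $\tilde\alpha$ preserves $\kcal_\Gamma$, it induces an order-preserving automorphism of $\tcal^*$ and automorphisms of the algebras $\operatorname{End}\hcal_N$. In fact $\chi$ then preserves holonomy and $U$ descends to $M$.
\end{itemize}
If $\alpha$ is a $*$-automorphism, the operators in (ii) and (iii) can be taken unitary.
\end{thm}

This is the main theorem of \cite{Z2}, with three points made explicit. First, the condition $\alpha(N)=N$ is used there tacitly. Second, a unitary $U$ can only induce a $*$-automorphism. Third, (ii) is stated there with no reference to torsion in $H_1(M,\Z)$. The examples of \S\ref{EX} show that the statement is false if any of these qualifications is dropped.

The last sentence of (iv) is an addition. Together with Proposition \ref{EGOROV} it shows that $\chi$ has a quantization preserving $\kcal_\Gamma$ exactly when it preserves holonomy, which answers a question raised in \cite{Z2}.

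\section{Toeplitz operators on the universal cover}

\subsection{Weighted estimates}

Our analytic input is the following form of H\"ormander's estimate, a consequence of the Bochner--Kodaira--Nakano inequality (see \cite[\S1.5, \S6.1]{MM}). \emph{On $M$ and on $\tM$, the operator $\mathcal D=\dbar+\dbar^*$ on $L^N$-valued $(0,*)$-forms is essentially self-adjoint. There is $c>0$ such that, for large $N$, its kernel consists of the $L^2$ holomorphic sections and its spectrum avoids $\{0<|\zeta|<c\sqrt N\}$.}

\begin{lem}\label{EST}
On $\tM$, and likewise on $M$:
\begin{itemize}
\item[(a)] $\Pi=O(1)$, and $I-\Pi=G\dbar$ with $G=O(N^{-1/2})$.
\item[(b)] $\psi\Pi\psi'\equiv0$ if $\psi,\psi'$ are periodic functions with disjoint supports.
\item[(c)] $\nabla_{X_1}\cdots\nabla_{X_k}\Pi=O(N^{k/2})$ for periodic vector fields $X_j$.
\end{itemize}
\end{lem}

\begin{proof}
On the circle $|\zeta|=r=c\sqrt N/2$ we have $\|(\zeta-\mathcal D)^{-1}\|\le1/r$. The difference $e^w\mathcal De^{-w}-\mathcal D$ is a multiplier of norm at most $C\operatorname{Lip}(w)$. Hence $\|(\zeta-\mathcal D)^{-1}\|_{\delta\sqrt N}\le2/r$ for a small fixed $\delta$. Now (a) follows from
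$$\Pi=\frac1{2\pi i}\oint(\zeta-\mathcal D)^{-1}d\zeta,\qquad G=-\frac1{2\pi i}\oint(\zeta-\mathcal D)^{-1}\frac{d\zeta}\zeta.$$
For (b), add $\frac\delta2\sqrt N\min\{1,d(\cdot,\operatorname{supp}\psi')\}$ to the weight.

For (c), use a holomorphic frame of $L$ whose norm is $1+O(|z|^2)$ in coordinates centered at $x$. If $s$ is holomorphic, Cauchy's estimates bound $|\nabla^ks(x)|^2$ by $CN^k$ times the mean of $|s|^2$ over the ball of radius $N^{-1/2}$ about $x$. Multiply by $e^{2w(x)}$ and integrate.
\end{proof}

By (a), $\Pi$ fixes the holomorphic sections of any given exponential growth when $N$ is large. We shall also use that if $R=\Pi R\Pi$ is negligible, the binomial series define $(\Pi+R)^{-1}$ and $(\Pi+R)^{-1/2}$, and both are $\equiv\Pi$.

Take $w=-a\,d(x_0,\cdot)$ with $a$ larger than the volume growth rate of $\tM$. On periodic sections, $\|e^ws\|$ is equivalent to the norm of $L^2(M)$. Thus $\|\rho(A)\|\le C\|A\|_a$ for every $\Gamma$-invariant $A$. Decomposing $\tM$ into translates of a fundamental domain gives $\rho(A^*)=\rho(A)^*$. So $\rho(\Pi)$ is the Szeg\"o projector of $M$, and $\rho(\Op(f))$ is the operator $\Op(f)$ of $M$.

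\subsection{Two complex structures}

Let $J'$ be a second integrable complex structure on $M$ which is compatible with $\omega$. The connection $\nabla$ makes $L$ holomorphic for $J'$, and we let $\Pi'$ be the corresponding projector on $\tM$.

\begin{lem}\label{IBP}
Let $P$ be a product, in any order, of some symbols and of $k$ covariant derivatives along periodic complex vector fields. Then
$$\Pi P\Pi'=\Pi\Big(\sum_{0\le j\le k/2}N^j\sigma_j\Big)\Pi',$$
where each $\sigma_j$ is obtained from the given symbols by a multidifferential operator with periodic coefficients.
\end{lem}

\begin{proof}
The form $-i\omega(v,\bar v)$ is positive on $T^{1,0}_J$ and negative on $T^{0,1}_{J'}$. So every vector field is a sum $Z+W$ of sections of these two bundles. We have
$$\nabla_W\Pi'=0,\qquad \Pi\nabla_Z=-\Pi\operatorname{div}Z.$$
The second identity is the adjoint of $\nabla_{\bar Z}\Pi=0$. There are no boundary terms, by Lemma \ref{EST}(c).

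Split one of the derivatives in $P$ in this way. Move $\nabla_Z$ to the far left and $\nabla_W$ to the far right, using
$$[\nabla_Y,f]=Yf,\qquad[\nabla_Y,\nabla_{Y'}]=\nabla_{[Y,Y']}-iN\omega(Y,Y').$$
Each resulting term has either one derivative fewer, or two derivatives fewer and a factor $N$. The lemma follows by induction on $k$.
\end{proof}

\begin{prop}\label{PROD}
There is a formal series $f\cdot\sigma=f\sigma+\sum_{j\ge1}\hbar^jB_j(f,\sigma)$ of bidifferential operators with periodic coefficients such that, for all symbols $f$ and $\sigma$,
$$\Pi f\Pi\sigma\Pi'\equiv\Pi(f\cdot\sigma)\Pi'.$$
Taking adjoints, $\Pi'\sigma\Pi f\Pi\equiv\Pi'(\sigma f+\cdots)\Pi$ with a series of the same kind.
\end{prop}

\begin{proof}
By a partition of unity on $M$, we may suppose that $f$ is supported over a coordinate ball on which $L$ has a holomorphic frame of squared norm $e^{-\varphi}$. Put $\xi_j=\partial\varphi/\partial z_j$, so that $\nabla=d-N\sum\xi_jdz_j$.

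Since $\omega=i\partial\dbar\varphi$ is nondegenerate, the forms $dz_j,d\xi_j$ are a complex coframe. Let $Y_j,W_j$ be the dual vector fields. They commute because the coframe is closed, and the $W_j$ span $T^{0,1}_J$. Set
$$a_j=\nabla_{W_j}=W_j,\qquad b_j=\hbar\nabla_{Y_j}=\hbar Y_j-\xi_j.$$
Then $[b_j,b_l]=0$ and $[a_j,b_l]=-\delta_{jl}$. Consider the Taylor sums
$$D^{(k)}_fs=\sum_{|\nu|\le k}\frac1{\nu!}\,b^\nu\big((W^\nu f)s\big).$$
If $s$ is holomorphic, then applying $a_j$ makes the sum telescope:
$$a_jD_f^{(k)}s=\sum_{|\nu|=k}\frac1{\nu!}\,b^\nu\big((W_jW^\nu f)s\big).$$
By Lemma \ref{EST}(c), $b^\nu g\Pi=O(N^{-|\nu|/2})$ for any symbol $g$ of order zero. Hence the full series $D_f\Pi$ is an asymptotic one, and $\dbar D_f\Pi\equiv0$. Lemma \ref{EST}(a) and Lemma \ref{IBP} with $J'=J$ now give
\begin{equation}\label{DIFF}
D_f\Pi\equiv\Pi D_f\Pi\equiv\Op(f^\sharp),\qquad f^\sharp=f+O(\hbar).
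\end{equation}
Here the term of index $\nu$ contributes only powers $\hbar^j$ with $j\ge|\nu|/2$. So $f\mapsto f^\sharp$ is a formal series of differential operators beginning with the identity, and it has an inverse of the same kind.

The adjoint of (\ref{DIFF}) is $\Op(\overline{f^\sharp})\equiv\Pi D_f^*$. Therefore
$$\Op(\overline{f^\sharp})\,\sigma\Pi'\equiv\Pi D_f^*\sigma\Pi'\equiv\Pi(\bar f\sigma+O(\hbar))\Pi',$$
again by Lemma \ref{IBP}. Inverting $f\mapsto f^\sharp$ completes the proof.
\end{proof}

\subsection{The $*$ product}

For $J'=J$ we write $f*g$ in place of $f\cdot g$. On $M$ the next statement is well known \cite{BMS, S}. We derive it here so that nothing depends on kernel asymptotics.

\begin{cor}\label{STAR}
$\Op$ identifies $(C^\infty(M)((\hbar)),*)$ with $\tcal^*/\tcal^{-\infty}$, and also with $\tcal^*_\Gamma$ modulo negligible operators. The product has unit $1$ and satisfies $\overline{f*g}=\bar g*\bar f$ and
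\begin{equation}\label{COMM}
f*g-g*f=i\hbar\{f,g\}+O(\hbar^2).
\end{equation}
\end{cor}

\begin{proof}
Given $x\in M$, choose a local holomorphic frame $e$ whose norm has a strict maximum at $x$. Let $s$ be $e^{\otimes N}$, cut off near $x$ and normalized in $L^2$. Then $\dbar s$ is exponentially small, so $\|\Pi s-s\|\to0$ and $\langle\Op(f)s,s\rangle\to f(x)$ for $f\in C^\infty(M)$. Hence a Toeplitz operator on $M$ determines its formal symbol. Applying $\rho$ gives the same conclusion on $\tM$. This proves everything except (\ref{COMM}).

By (\ref{DIFF}), $\Op(g*f^\sharp)\equiv\Pi gD_f\Pi$. Reduce the right side as in Lemma \ref{IBP}. At order $\hbar$, derivatives of $g$ arise only in the terms $|\nu|=1$, when the $(1,0)$ part $\partial/\partial z_j$ of $Y_j$ is moved past $g$. The remaining terms are identified by taking $g=1$. Thus
$$g*f^\sharp=gf^\sharp-\hbar\sum_j\frac{\partial g}{\partial z_j}W_jf+O(\hbar^2).$$
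Since $W_j=\sum_l\varphi^{j\bar l}\partial/\partial\bar z_l$, antisymmetrization gives (\ref{COMM}).
\end{proof}

The product is bidifferential, so these identities and associativity hold for all formal series on $\tM$.

\section{Toeplitz quantization of symplectic maps}

\begin{prop}\label{LIFT}
A symplectic map $\chi$ lifts to a contact transformation of $X$ if and only if it preserves holonomy. A contact lift always exists over $\tM$, and it satisfies
\begin{equation}\label{ETA}
T_\chi T_\gamma=\eta(\gamma)^NT_{\gamma'}T_\chi,\qquad\gamma'=\chi\gamma\chi^{-1}\in\Gamma.
\end{equation}
Here $\eta:\Gamma\to U(1)$ is a character, which is trivial exactly when $\chi$ lifts to $X$.
\end{prop}

\begin{proof}
A contact lift preserves the Reeb field, so it commutes with the circle action. It is therefore the same thing as a unit parallel section of $\chi^*L\otimes L^{-1}$. This bundle is flat, and its holonomy along a loop $\ell$ is the ratio of the holonomies of $L$ along $\chi\circ\ell$ and $\ell$. The first two claims follow, and lifts are unique up to a constant. Applying uniqueness to the two lifts of $\gamma'$ gives (\ref{ETA}). The lift descends to $X$ exactly when $\eta=1$.
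\end{proof}

From now on $J'=\chi^*J$. Then $\Pi'=T_\chi^{-1}\Pi T_\chi$, and the operator $V=\Pi T_\chi\Pi=T_\chi\Pi'\Pi$ satisfies $V^*V=\Pi\Pi'\Pi$.

\begin{prop}\label{ELL}
$\Pi\Pi'\Pi\equiv\Op(c)$, where $c$ is a real periodic symbol of order zero with positive leading term.
\end{prop}

\begin{proof}
\emph{The Hamiltonian case.} Suppose that $\chi$ is the endpoint of a Hamiltonian isotopy $\chi_t$ of $M$. Let $\Pi_t$ be the projector of $\chi_t^*J$, and put $E_t=\Pi\Pi_t\Pi$. The contact lift of the isotopy is generated by a skew-adjoint operator $K=\nabla_Y+iNH$, where $Y$ and $H$ are real, periodic and depend on $t$. Hence
$$\partial_t\Pi_t=[K,\Pi_t]=K\Pi_t+(K\Pi_t)^*.$$
Lemma \ref{IBP} gives $\Pi K\Pi_t=\Pi(iNH+q)\Pi_t$ with $q$ independent of $N$. Proposition \ref{PROD} gives $\Pi\Pi_tH\Pi_t\equiv\Pi(H+O(\hbar))\Pi_t$. Since the map $g\mapsto g\cdot1=g+O(\hbar)$ is invertible on formal series, we obtain
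$$\Pi K\Pi_t\equiv iN\,\Pi\Pi_tH\Pi_t+\Op(g)\Pi_t$$
with $g$ of order zero. Everything here is smooth and uniform in $t$.

Multiply on the right by $\Pi$ and add the adjoint. The term containing $iN$ is skew-adjoint and cancels, which leaves
$$\partial_tE_t\equiv\Op(g)E_t+E_t\Op(\bar g),\qquad E_0=\Pi.$$
Solve $\partial_tc=g*c+c*\bar g$ with $c|_{t=0}=1$, order by order. Each coefficient obeys a linear ordinary differential equation at each point of $M$, and the leading one is $\exp\int_0^t2\operatorname{Re}g_0>0$. Since $\Op(g)=O(1)$, Gronwall's inequality in each norm $\|\cdot\|_a$ gives $E_t\equiv\Op(c)$.

\emph{Locality.} Suppose that $J'$ and $J''$ agree on an open set $\Omega\subset M$. We claim that $\Pi'\psi\equiv\Pi''\psi$ for $\psi\in C_c^\infty(\Omega)$. Choose a real $\psi_1\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\psi$. By Lemma \ref{EST}(b),
$$\Pi'\psi\equiv\psi_1\Pi'\psi,\qquad\dbar''\psi_1\Pi'\psi=(\dbar'\psi_1)\Pi'\psi\equiv0.$$
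So $\Pi'\psi\equiv\Pi''\Pi'\psi$ by Lemma \ref{EST}(a). In the same way $\Pi''\psi_1\equiv\Pi'\Pi''\psi_1$, whose adjoint is $\psi_1\Pi''\equiv\psi_1\Pi''\Pi'$. Hence
$$\Pi'\psi\equiv\psi_1\Pi''\Pi'\psi\equiv\psi_1\Pi''\psi\equiv\Pi''\psi.$$

\emph{The general case.} Near any $x\in M$, the map $\chi$ agrees with a Hamiltonian diffeomorphism of $M$. Indeed, these act transitively, so we may assume that $\chi(x)=x$. In a Darboux chart the germs $t^{-1}\chi(tz)$ join $\chi$ to its differential, which can be joined to the identity in the linear symplectic group. Cut off the Hamiltonian of this path of germs.

Cover $M$ by finitely many such neighborhoods, and let $\psi_j\ge0$ be a subordinate partition of unity. Let $\Pi_j$ and $c_j$ be the projector and the symbol given by the $j$th Hamiltonian diffeomorphism. By locality and Lemma \ref{EST}(b),
$$\Pi\Pi'\Pi=\sum_j\Pi\Pi'\Pi\psi_j\Pi\equiv\sum_j\Pi\Pi_j\Pi\psi_j\Pi\equiv\Op\Big(\sum_jc_j*\psi_j\Big).$$
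The leading term is positive, and the symbol is real because the operator is self-adjoint.
\end{proof}

\begin{prop}\label{EGOROV}
There is a unitary Toeplitz Fourier integral operator $U_\chi$ on $\tM$, with periodic symbol, such that $U_\chi T_\gamma=\eta(\gamma)^NT_{\gamma'}U_\chi$ and
$$U_\chi^{-1}\Op(f)U_\chi\equiv\Op(\alpha_\chi f)$$
for periodic $f$. Here $\alpha_\chi$ is a $*$-automorphism with $\alpha_\chi f=f\circ\chi+O(\hbar)$.
\end{prop}

\begin{proof}
A periodic symbol with nowhere vanishing leading term has a $*$-inverse, so its Toeplitz operator is invertible for large $N$. By Proposition \ref{ELL} for $\chi$ and for $\chi^{-1}$, both $V^*V$ and $VV^*$ are invertible. Hence so is $V$.

Solve $r*c*r=1$ order by order for a real symbol $r=c_0^{-1/2}+O(\hbar)$. Then $V_1=V\Op(r)$ satisfies $V_1^*V_1\equiv\Pi$, and $U_\chi=V_1(V_1^*V_1)^{-1/2}$ is unitary. It has the form required in Definition \ref{FIO} by Proposition \ref{PROD}, and it inherits the relation (\ref{ETA}) from $T_\chi$.

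Proposition \ref{PROD} also gives
\begin{align*}
T_\chi^{-1}\Op(f)V&=\Pi'(f\circ\chi)\Pi'\Pi\equiv\Pi'(f\circ\chi+O(\hbar))\Pi,\\
T_\chi^{-1}V\Op(g)&=\Pi'\Pi g\Pi\equiv\Pi'(g+O(\hbar))\Pi.
\end{align*}
Both substitutions on the right are bijections of formal series. Equating them, we get $V^{-1}\Op(f)V\equiv\Op(g)$ for a bijection $f\mapsto g=f\circ\chi+O(\hbar)$. A further conjugation by $\Op(r)$ does not change the leading term. The resulting bijection $\alpha_\chi$ is a $*$-automorphism because it is induced by a unitary operator.
\end{proof}

This proves (i). If $\eta=1$, then $T_\chi$ acts on sections over $M$, and $T_\chi\,\rho(T_\chi^{-1}U_\chi)$ is a unitary Toeplitz Fourier integral operator on $M$. With Proposition \ref{LIFT}, this proves (0).

\section{Proof of Theorem \ref{MAIN}}

\subsection{Automorphisms which fix principal symbols}

Let $\mathcal G$ be the set of formal series $u=e^h$, where $h\in C^\infty(\tM)[[\hbar]]$ and $dh$ is periodic. Equivalently, the leading term of $u$ vanishes nowhere and $u\circ\gamma=\mu(\gamma)u$ with $\mu(\gamma)\in\C[[\hbar]]$. The second description shows that $\mathcal G$ is a group under $*$. It also shows that $\Ad_uf=u^{-1}*f*u$ is periodic when $f$ is. The next lemma is the induction of \cite{DS}, carried out on $\tM$ (compare \cite{GR}).

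\begin{lem}\label{INNER}
Every automorphism $\beta=\mathrm{id}+O(\hbar)$ equals $\Ad_u$ for some $u\in\mathcal G$. If $\beta$ is a $*$-automorphism, we can arrange that $\bar u*u=1$, and then $\operatorname{Re}h$ is periodic.
\end{lem}

\begin{proof}
Suppose that $\beta\circ\Ad_u^{-1}=\mathrm{id}+\hbar^n\Xi+O(\hbar^{n+1})$. This holds for $n=1$ with $u=1$. Applying this automorphism to $f*g$ and to $f*g-g*f$ shows that $\Xi$ is a derivation of both the pointwise product and the Poisson bracket. So $\Xi$ is a complex symplectic vector field on $M$. On $\tM$ we can write $\Xi f=i\{f,k\}$ with $dk$ periodic.

Put $v=\exp(\hbar^{n-1}k)\in\mathcal G$. By (\ref{COMM}), and because $1$ is central, $\Ad_v=\mathrm{id}+\hbar^n\Xi+O(\hbar^{n+1})$. Hence $\beta=\Ad_{u*v}+O(\hbar^{n+1})$. Since $v=1+O(\hbar^{n-1})$, the successive products converge in $\mathcal G$.

If $\Ad_u$ commutes with complex conjugation, then $p=u*\bar u$ commutes with all periodic symbols. By (\ref{COMM}) and induction, the coefficients of $p$ are constants. They are real, and the first is positive. Replace $u$ by $u/\sqrt p$. Then $\bar u$ is the inverse of $u$, so $\bar\mu\mu=1$ and $\operatorname{Re}h$ is periodic.
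\end{proof}

\subsection{Proof of (iii)}

The automorphism $\alpha$ induces an automorphism of $\tcal^0/\tcal^{-1}=C^\infty(M)$. The characters of this algebra are the point evaluations, so the induced map is $f\mapsto f\circ\chi$ for a diffeomorphism $\chi$. As $\alpha$ fixes $\hbar$, (\ref{COMM}) shows that $\chi$ is symplectic. By Lemma \ref{INNER}, $\alpha=\Ad_u\circ\alpha_\chi$ with $u=e^h\in\mathcal G$.

Replace $h$ by the exponent $h_N=\sum_{j\le j(N)}\hbar^jh_j$, where $j(N)\to\infty$ slowly enough. Then $u$ becomes a symbol, and $u\circ\gamma=\mu_N(\gamma)u$ exactly. Here $\mu_N$ is a character of $\Gamma$, and $\mu_N(\gamma)$ has a nonzero limit as $N\to\infty$.

The formal inverse of $u$ is $e^{-h}$ times a periodic series. After the exponentials are divided out, the identities $u*u^{-1}=u^{-1}*u=1$ and $f*u=u*\Ad_uf$ involve $h$ only through $dh$. So they persist for $h_N$. By Proposition \ref{PROD}, $\Op(u)$ is invertible and
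$$U=U_\chi\Op(u)$$
is a Toeplitz Fourier integral operator with $U^{-1}\Op(f)U\equiv\Op(\alpha f)$. It satisfies
\begin{equation}\label{COV}
UT_\gamma=\lambda_N(\gamma)T_{\gamma'}U,\qquad\lambda_N=\eta^N\mu_N.
\end{equation}
Thus $M_\gamma=\lambda_N(\gamma)T_\gamma^{-1}T_{\gamma'}$, which commutes with $\tcal^*_\Gamma$. By (\ref{COV}), conjugation by $U$ or $U^{-1}$ preserves $\Gamma$-invariance. It also preserves negligibility. So $\tilde\alpha$ is an order-preserving automorphism of $\tcal^*_\Gamma$ which induces $\alpha$.

If $\alpha$ is a $*$-automorphism, choose $u$ with $\bar u*u=1$. Then $\operatorname{Re}h_N$ is periodic and $|\mu_N|=1$. So $U^*U$ is $\Gamma$-invariant and $\equiv\Pi$, and we replace $U$ by the unitary operator $U(U^*U)^{-1/2}$. This proves (iii).

\subsection{Descent to $M$}

Suppose that $\eta^N=1$ and that $e^{h_N}$ is periodic. Then at level $N$ the operator $T_\chi$ acts on sections over $M$, and $T_\chi^{-1}U$ is $\Gamma$-invariant. So $U$ descends to the invertible Toeplitz Fourier integral operator $U_M=T_\chi\,\rho(T_\chi^{-1}U)$, which is unitary if $U$ is. It satisfies
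\begin{equation}\label{DESC}
\rho(\tilde\alpha(A))=U_M^{-1}\rho(A)U_M.
\end{equation}
Since $U_M$ and $U_M^{-1}$ are uniformly bounded, conjugation by $U_M$ preserves $\tcal^{-\infty}$. By (\ref{DESC}) it preserves each $\tcal^s$ and induces $\alpha$.

\begin{proof}[Proof of (ii)]
If $H^1(M,\C)=0$, each $dh_j$ is exact on $M$, so $h_N$ is periodic. Hence $U$ descends at all large levels with $\eta^N=1$. These are all the large levels when $\chi$ preserves holonomy. As $\eta$ is a character of $H_1(M,\Z)$, they always include the large multiples of the exponent of that group.

Conversely, a Toeplitz Fourier integral operator on $M$ is associated to a map $\chi_1$ which lifts to $X$. By the proof of Proposition \ref{EGOROV}, it acts on leading symbols by $f\mapsto f\circ\chi_1$. If it induces $\alpha$, then $\chi=\chi_1$, and so $\chi$ preserves holonomy.
\end{proof}

\begin{proof}[Proof of (iv)]
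Let $F$ be a relatively compact Borel fundamental domain. For $\delta\in\Gamma$ define the right translation
$$R_\delta=\sum_{\gamma\in\Gamma}T_\gamma1_FT_\delta T_\gamma^{-1}.$$
It commutes with $\Gamma$. It is $O(1)$ because it permutes the translates of $F$, moving each by a bounded distance. On a section which transforms under $\Gamma$ by a character $\kappa$, it acts as the scalar $\kappa(\delta)$.

Fix $\gamma\in\Gamma$. The negligible operator $A=e^{-N}\Pi(R_{\gamma'}-I)\Pi$ lies in $\kcal_\Gamma$. If $s$ is a nonzero periodic holomorphic section, then by (\ref{COV}) the section $Us$ transforms by the character $\gamma'\mapsto\lambda_N(\gamma)^{-1}$. Therefore
$$\tilde\alpha(A)s=e^{-N}\big(\lambda_N(\gamma)^{-1}-1\big)s.$$
If $\tilde\alpha$ preserves $\kcal_\Gamma$, it follows that $\lambda_N(\gamma)=1$ for large $N$. Since $\Gamma$ is finitely generated, $\lambda_N=1$ for large $N$.

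Now $\lambda_{N+1}/\lambda_N\to\eta$, so $\eta=1$ and $\mu_N=1$. Thus $\chi$ preserves holonomy and $U$ descends. By (\ref{DESC}), $\tilde\alpha$ induces conjugation by $U_M$ on $\tcal^*$ and on each $\operatorname{End}\hcal_N$.
\end{proof}

\section{Examples}\label{EX}

We end by showing that the three qualifications in Theorem \ref{MAIN} are necessary.

\subsection{The level must be fixed}
On a square torus with $\varphi=|z|^2$, the product is $f*g=\sum(-\hbar)^k\partial_z^kf\,\partial_{\bar z}^kg/k!$. The map $\exp(\frac\hbar2\partial_z\partial_{\bar z})$ carries it to the Moyal product. The Moyal product is invariant under $f(z,\hbar)\mapsto f(\bar z,-\hbar)$. This gives an order-preserving algebra automorphism which sends $N$ to $-N$. It cannot be a conjugation by operators acting level by level.

\subsection{The operator need not be unitary}
Let $k\in C^\infty(M)$ be real and nonconstant. Then $\Ad_{e^k}f=f+i\hbar\{f,k\}+O(\hbar^2)$ does not preserve real symbols. So no unitary operator induces it.

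\subsection{Torsion}
Let $S$ be an Enriques surface, so that $H_1(S,\Z)=\Z/2$. Let $L_0$ be a positive line bundle on $S$, and let $\Lambda$ be the nontrivial flat one. Take $M=S\times S$ and $L=L_0\boxtimes(L_0\otimes\Lambda)$. Then $H^1(M,\C)=0$.

The exchange $\chi$ of the two factors is symplectic. It changes the sign of the holonomy along a noncontractible loop in one factor. By (i) and (ii), $\alpha_\chi$ is a $*$-automorphism which is induced by a Toeplitz Fourier integral operator on $M$ along the even levels, but not along all levels.

\end{document}
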